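\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

\title{Self-similar solutions of the steady Ericksen--Leslie system with symmetric velocity: classification without smallness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the self-similar solutions of the steady simplified Ericksen--Leslie system in $\R^3\setminus\{0\}$ whose velocity is axisymmetric without swirl. No condition of size or symmetry is placed on the director. Either the velocity vanishes and the director is a harmonic map, or the director is constant and the velocity is a Landau solution. In dimensions $n\ge4$, and in cones with the no-slip condition, we show that a symmetric velocity must vanish. The three-dimensional results also hold for the Oseen--Frank energy with arbitrary elastic constants.
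\end{abstract}

\section{Introduction}

We study the steady simplified Ericksen--Leslie system in $\R^n\setminus\{0\}$, $n\ge 3$:
\begin{equation}\label{EL}
\left\{
\begin{aligned}
&-\Delta u+u\cdot\nabla u+\nabla p=-\dive(\nabla d\odot\nabla d),\qquad \dive u=0,\\
&\Delta d+|\nabla d|^2d=u\cdot\nabla d.
\end{aligned}
\right.
\end{equation}
Here $u$ is the velocity, $p$ is the pressure, the director $d$ takes values in a sphere $\bS^N$, and $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. The system was proposed by Lin \cite{Lin} as a simplification of the theory of nematic liquid crystals of Ericksen and Leslie \cite{Ericksen,Leslie}. The physical case is $n=3$, $N=2$.

A solution is \emph{self-similar} if $u$, $p$ and $d$ are homogeneous of degrees $-1$, $-2$ and $0$. This is the natural scaling of \eqref{EL}. All solutions in this paper are smooth away from the origin. With $r=|x|$ and $\sigma=x/r$ we write
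\[
u=\frac1r\big(v(\sigma)+f(\sigma)\sigma\big),
\]
where $v$ is tangent to $\bS^{n-1}$ and $f=x\cdot u$.

There are two classical families of self-similar solutions. In the first, $u=0$, $p=-\frac12|\nabla d|^2$, and $d$ restricts to a harmonic map from $\bS^{n-1}$ to $\bS^N$. For $n=3$, $N=2$ these maps are the rational functions of $z$ or of $\bar z$, see \cite{BCL}. They describe point defects, the simplest being $d=x/|x|$. In the second family, $n=3$, $d$ is constant, and $u$ is one of the jets found by Landau \cite{Landau}. If $\theta$ is the angle with the axis of the jet, then
\begin{equation}\label{Landau}
v=\frac{2\sin\theta}{\cos\theta+\lambda}\,e_\theta,\qquad f=-\dive_{\bS^2}v,\qquad |\lambda|>1.
\end{equation}
The classification problem asks whether there is any other solution, that is, whether a self-similar flow can coexist with a defect.

For constant $d$ the problem is solved. Tian and Xin \cite{TianXin} showed that the Landau solutions are the only nonzero axisymmetric solutions for $n=3$. \v{S}ver\'ak \cite{Sverak} removed the symmetry, and showed that $u=0$ for $n\ge4$. Kang, Miura and Tsai \cite{KMT} proved that axisymmetric self-similar flows in the no-slip half-space vanish. For the analogous question in magnetohydrodynamics, see Zhang \cite{Zhang}.

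For the coupled system the closest work is that of Bang and Wang \cite{BW}. For $N=n-1$ they proved that a self-similar solution with
\begin{equation}\label{small}
|\nabla d(x)|<\frac1{2|x|}
\end{equation}
has constant director, so that \v{S}ver\'ak's theorem applies. For $n=4$ their energy argument gives $u=0$ without \eqref{small}. Condition \eqref{small} confines $d$ to a hemisphere, and so it excludes every point defect. Their results leave open what happens for a large director when $n=3$ or $n\ge5$.

We answer this question for symmetric velocities. The director is arbitrary. In particular our results cover the axisymmetric swirl-free class used by Huang, Lin, Liu and Wang \cite{HLLW} and by Kortum and Wang \cite{KW}, in which both $u$ and $d$ are symmetric.

\medskip

Let $G$ be one of the following groups. To each we attach an angle $\theta\in[0,L]$ and the volume density $m(\theta)$ of its orbits in $\bS^{n-1}$.
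\begin{itemize}
\item $G=O(n-1)$, fixing $e_n$. Here $\cos\theta=x_n/r$, $L=\pi$, and $m=\sin^{n-2}\theta$.
\item $G=O(k)\times O(n-k)$ with $2\le k\le n-2$, acting on $x=(x',x'')$. Here $\cos\theta=|x'|/r$, $L=\pi/2$, and $m=\cos^{k-1}\theta\,\sin^{n-k-1}\theta$.
\end{itemize}
We say that $u$ is \emph{$G$-invariant} if $u(gx)=gu(x)$ for all $g\in G$. For $n=3$ this means that $u$ is axisymmetric without swirl. For $0<\theta_0<L$, let $\Sigma_{\theta_0}$ be the cone $\{x\neq0\mid\theta<\theta_0\}$. The half-space is one of these cones.

\begin{thm}\label{thm1}
Let $(u,p,d)$ be a self-similar solution of \eqref{EL} in $\R^3\setminus\{0\}$, with $u$ axisymmetric without swirl. Then exactly one of the following holds.

(i) $u\equiv0$, and $d|_{\bS^2}$ is a harmonic map.

(ii) $d$ is constant, and $u$ is a Landau solution \eqref{Landau}.
\end{thm}

\begin{thm}\label{thm2}
Let $n\ge4$, and let $(u,p,d)$ be a self-similar solution of \eqref{EL} in $\R^n\setminus\{0\}$ with $G$-invariant $u$. Then $u\equiv0$, and $d|_{\bS^{n-1}}$ is a harmonic map.
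\end{thm}

\begin{thm}\label{thm3}
Let $n\ge3$, and let $(u,p,d)$ be a self-similar solution of \eqref{EL} in $\Sigma_{\theta_0}$, smooth on $\overline{\Sigma}_{\theta_0}\setminus\{0\}$. If $u$ is $G$-invariant and vanishes on $\partial\Sigma_{\theta_0}\setminus\{0\}$, then $u\equiv0$. No boundary condition on $d$ is needed.
\end{thm}

These theorems follow from a statement about the Navier--Stokes equations with a drag force.

\begin{thm}\label{thm4}
Let $\Sigma$ be $\R^n\setminus\{0\}$ or $\Sigma_{\theta_0}$, with $n\ge3$. Let $u$, $P$ and the matrix field $K$ be smooth on $\overline\Sigma\setminus\{0\}$ and homogeneous of degrees $-1$, $-2$ and $-2$. Assume that $K$ is symmetric and nonnegative, that $K(x)x=0$, and that
\begin{equation}\label{drag}
-\Delta u+u\cdot\nabla u+\nabla P=-Ku,\qquad\dive u=0\qquad\text{in }\Sigma.
\end{equation}
Assume also that $u$ is $G$-invariant, and that $u=0$ on $\partial\Sigma\setminus\{0\}$ if $\Sigma=\Sigma_{\theta_0}$. Then $Ku\equiv0$. Moreover, either $u\equiv0$, or $\Sigma=\R^3\setminus\{0\}$ and $u$ is a Landau solution.
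\end{thm}

Theorem \ref{thm4} does not see the form of the elastic energy. Let $n=3$, $N=2$, and let $W(d,Z)$ be smooth and quadratic in $Z$, for instance the Oseen--Frank density with any elastic constants. The corresponding steady system, see \cite{HongXin}, is
\begin{equation}\label{OF}
\left\{
\begin{aligned}
&-\Delta u+u\cdot\nabla u+\nabla p=-\dive\big((\nabla d)^TW_Z(d,\nabla d)\big),\qquad\dive u=0,\\
&(I-d\otimes d)\big(\dive W_Z(d,\nabla d)-W_d(d,\nabla d)\big)=u\cdot\nabla d.
\end{aligned}
\right.
\end{equation}

\begin{cor}\label{cor1}
Theorem \ref{thm1} and the case $n=3$ of Theorem \ref{thm3} hold for \eqref{OF}. In alternative (i), $d$ is now a critical point of $\int W(d,\nabla d)$ in $\R^3\setminus\{0\}$.
\end{cor}

For $O(2)$-equivariant critical points of this kind, see Nguyen \cite{Nguyen}.

The symmetry can be weakened under a one-sided bound on the radial velocity. Every Landau solution satisfies $x\cdot u>-2$, so the bound in (i) below is not a smallness condition. For $n=3$, $\phi$ denotes the azimuthal angle.

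\begin{thm}\label{thm5}
Let $(u,p,d)$ be a self-similar solution of \eqref{EL} in $\R^n\setminus\{0\}$.

(i) Let $n=3$, and let $u$ be axisymmetric, possibly with swirl. Suppose that $x\cdot u\ge-2$ everywhere, or that $\partial_\theta d\cdot\partial_\phi d\equiv0$. Then the swirl vanishes, and Theorem \ref{thm1} applies.

(ii) Let $n\ge4$, and suppose that $x\cdot u\ge-4$ everywhere. Then $u\equiv0$, with no assumption of symmetry.
\end{thm}

\begin{rmk}
We do not settle the classification problem in full. It remains open for non-symmetric velocities when $n=3$ or $n\ge5$, apart from the cases covered by \eqref{small} and Theorem \ref{thm5}. It also remains open for axisymmetric flows with swirl that satisfy neither hypothesis of Theorem \ref{thm5}(i).
\end{rmk}

We now describe the method. For $n=3$ and constant $d$, Slezkin \cite{Slezkin} reduced the axisymmetric swirl-free equations to a Riccati equation whose right-hand side is a quadratic polynomial in $\cos\theta$. We use this reduction in the form given by Li, Li and Yan \cite{LLY}. When a director is present, the right-hand side becomes an unknown function $Y$. What survives is a sign: $Y'''$ is a nonpositive multiple of the solution of the Riccati equation. We show that a nonzero $Y$ would then have to change sign infinitely often, with slopes that do not decrease. For $n\ge4$ there is no Riccati equation, but a similar forced alternation of signs holds for $f$, $v$ and a Bernoulli function. Following sign patterns in this way is familiar from the oscillation theory of fourth-order equations \cite{LN} and from cyclic feedback systems \cite{MPS}. No result from those theories is needed here.

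\section{Proof of Theorems}

\subsection{Proof of Theorem \ref{thm4}}

We first restrict \eqref{drag} to the unit sphere. The computation is the one in \cite{Sverak}, with a tangential force added. Set
\[
B:=P+\tfrac12|v|^2+(n-4)f.
\]
We identify vector fields on $\bS^{n-1}$ with one-forms, and write $\mathrm d$ for the exterior derivative and $\delta$ for its adjoint. Since $Kx=0$ and $K$ is symmetric, $Ku=Kv$ is tangent to the sphere. Then \eqref{drag} becomes
\begin{align}
\delta\mathrm dv+\nabla_vv-\tfrac12\nabla|v|^2+\nabla B&=-Kv,\label{tan}\\
-\Delta f+v\cdot\nabla f-f^2+2(n-4)f&=2B,\label{rad}\\
\dive v+(n-2)f&=0,\label{div}
\end{align}
where all operators are those of $\bS^{n-1}$. No symmetry has been used so far.

Now let $u$ be $G$-invariant. Then $f=f(\theta)$, and $v$ is a multiple of $e_\theta$, which we write as $v(\theta)e_\theta$. By \eqref{rad}, $B$ depends only on $\theta$. The field $v$ is a gradient, so \eqref{tan} reduces to
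\begin{equation}\label{gradB}
\nabla B=-Kv.
\end{equation}
Let $I=[0,\ell]$, where $\ell=L$ in the whole space and $\ell=\theta_0$ in the cone. Let $\kappa(\theta)\ge0$ be the value of $\langle Ke_\theta,e_\theta\rangle$ along one fixed meridian. Then $\kappa$ is continuous on $I$, and
\begin{equation}\label{ode}
\left\{
\begin{aligned}
&(mv)_\theta=-(n-2)mf,\\
&-m^{-1}(mf_\theta)_\theta+vf_\theta-f^2+2(n-4)f=2B,\\
&B_\theta=-\kappa v.
\end{aligned}
\right.
\end{equation}
At $\theta=0$, and at $\theta=L$ in the whole space, we have $m=0$, and smoothness gives $v=f_\theta=0$. At the wall $\theta=\theta_0$ we have $v=f=0$.

\medskip
\noindent\textbf{Case 1}: $n=3$.
\medskip

Put $t=\cos\theta$, let $'$ denote $d/dt$, and define
\[
D:=1-t^2,\qquad U:=v\sin\theta,\qquad V:=U/D.
\]
Then $t\in[\alpha,1]$ with $\alpha=\cos\ell$. The function $V$ is bounded, because $v$ is smooth and vanishes at the poles. The first equation of \eqref{ode} says that $f=U'$. Define
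\[
Y:=DU'+2tU+\tfrac12U^2.
\]
In terms of $V$ this is the Riccati equation
\begin{equation}\label{ric}
V'+\tfrac12V^2=\frac{Y}{D^2}.
\end{equation}
We have $Y'=Df'+Uf+2U$. The second equation of \eqref{ode} is $(Df')'+Uf'+f^2+2f=-2B$, and the third is $B'=\kappa V$. Hence
\begin{equation}\label{Y3}
Y''=-2B,\qquad Y'''=-2\kappa V.
\end{equation}
At a pole, $U$ and $Df'=-f_\theta\sin\theta$ tend to zero. Therefore $Y\in C^2[\alpha,1]$, and $Y=Y'=0$ at each pole that belongs to $[\alpha,1]$. At a wall we have $U=U'=0$, so $Y=V=0$ there.

The main point is the following lemma.

\begin{lem}\label{osc}
Let $Y\in C^2[\alpha,\beta]\cap C^3(\alpha,\beta)$ and $y\in C^1(\alpha,\beta)$ satisfy
\[
y'=\rho_1Y,\qquad Y'''=-\rho_2\,y\qquad\text{in }(\alpha,\beta),
\]
for some functions $\rho_1>0$ and $\rho_2\ge0$. Suppose that $Y(\alpha)=Y(\beta)=Y'(\beta)=0$, and that either $Y'(\alpha)=0$ or $\lim_{t\to\alpha^+}y(t)=0$. Then $Y\equiv0$.
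\end{lem}

\begin{proof}
Suppose that $Y\not\equiv0$. By an \emph{arch} we mean a component $(a,b)$ of $\{Y\ne0\}$. We write $\varepsilon=\pm1$ for the sign of $Y$ on it.

\emph{Step 1.} Every arch has the following properties.
\begin{itemize}
\item[(a)] At least one of $\varepsilon Y''(a)$ and $\varepsilon Y''(b)$ is negative.
\item[(b)] If $\varepsilon Y''<0$ at an endpoint, then $Y'\ne0$ at that endpoint.
\item[(c)] If $\varepsilon Y''(a)\ge0$, then $|Y'(b)|\ge|Y'(a)|$. If $\varepsilon Y''(b)\ge0$, then $|Y'(a)|\ge|Y'(b)|$.
\end{itemize}

Replacing $(Y,y)$ by $(-Y,-y)$, we may take $\varepsilon=1$. Then $y$ is strictly increasing on $(a,b)$. So there is $t_0\in[a,b]$ such that $Y''$ is nondecreasing on $[a,t_0]$ and nonincreasing on $[t_0,b]$. In particular the minimum of $Y''$ over $[a,b]$ is attained at an endpoint. This minimum is negative, because $Y$ is positive in $(a,b)$ and vanishes at $a$ and $b$. This proves (a). If $Y=Y'=0$ and $Y''<0$ at an endpoint, then $Y<0$ nearby by Taylor's formula. This proves (b).

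For (c), assume that $Y''(a)\ge0$. By (a), $Y''(b)<0$. Hence there is $c\in[t_0,b)$ such that $Y''\ge0$ on $[a,c]$, while $Y''$ is nonpositive and nonincreasing on $[c,b]$. Let $\bar t=(a+b)/2$. Since $Y(a)=Y(b)$, integration by parts gives
\[
\frac{b-a}2\big(Y'(a)+Y'(b)\big)=\int_a^b(t-\bar t)\,Y''(t)\,dt=:Q.
\]
If $c\le\bar t$, then $(t-\bar t)\big(Y''(t)-Y''(\bar t)\big)\le0$ on $[a,b]$, and so $Q\le0$. If $c>\bar t$, we write
\[
Q=\int_a^b(t-c)\,Y''(t)\,dt+(c-\bar t)\big(Y'(b)-Y'(a)\big).
\]
The integrand is nonpositive, and $Y'(b)\le0\le Y'(a)$, so again $Q\le0$. Thus $-Y'(b)\ge Y'(a)\ge0$. The second statement in (c) follows by applying the first to $Y(-t)$ and $-y(-t)$.

\emph{Step 2.} No arch has $\varepsilon Y''(b)<0$.

Suppose that $(a,b)$ is such an arch. By (b), $Y'(b)\ne0$. Hence $b<\beta$, and $b$ is the left endpoint of an arch $(b,b_1)$ of sign $\varepsilon_1=-\varepsilon$. This arch has $\varepsilon_1Y''(b)>0$. By (a) and (c),
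\[
\varepsilon_1Y''(b_1)<0,\qquad|Y'(b_1)|\ge|Y'(b)|.
\]
So the argument can be repeated indefinitely. It produces zeros $b<b_1<b_2<\cdots$ of $Y$ at which $Y'$ alternates in sign and $|Y'(b_j)|\ge|Y'(b)|>0$. This contradicts the continuity of $Y'$ at $\lim b_j$.

\emph{Step 3.} By Steps 1 and 2, every arch satisfies
\begin{equation}\label{left}
\varepsilon Y''(b)\ge0,\qquad\varepsilon Y''(a)<0,\qquad Y'(a)\ne0,\qquad|Y'(a)|\ge|Y'(b)|.
\end{equation}
If $a>\alpha$, then $a$ is the right endpoint of an arch of the opposite sign. Start from any arch and move to the left in this way. The slopes at the successive zeros alternate in sign and do not decrease in absolute value. As in Step 2, the process must stop. It stops at an arch $(\alpha,b)$.

By \eqref{left}, $Y'(\alpha)\ne0$, so the hypothesis gives $y(t)\to0$ as $t\to\alpha^+$. Then $\varepsilon y>0$ on $(\alpha,b)$, and $\varepsilon Y''$ is nonincreasing there. Hence $\varepsilon Y''(b)\le\varepsilon Y''(\alpha)<0$, which contradicts \eqref{left}.
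\end{proof}

To apply the lemma, let
\[
w:=\exp\Big(\frac12\int_\alpha^tV\Big),\qquad y:=wV.
\]
By \eqref{ric} and \eqref{Y3},
\[
y'=\frac w{D^2}\,Y,\qquad Y'''=-\frac{2\kappa}w\,y.
\]
The boundary conditions of Lemma \ref{osc}, with $\beta=1$, were checked above. Therefore $Y\equiv0$. Then $B\equiv0$ by \eqref{Y3}, and $Ku\equiv0$ by \eqref{gradB}.

Equation \eqref{ric} now reads $V'=-\frac12V^2$. So either $V\equiv0$ or $V=2/(t+\lambda)$. In the cone, $V(\alpha)=0$ forces $V\equiv0$. In the whole space, the boundedness of $V$ forces $|\lambda|>1$ in the second alternative, and this is \eqref{Landau}. If $V\equiv0$, then $f=U'\equiv0$ as well. This proves Theorem \ref{thm4} for $n=3$.

\medskip
\noindent\textbf{Case 2}: $n\ge4$.
\medskip

We need two lemmas. Components are taken relative to $I$.

\begin{lem}\label{signs}
Let $\varepsilon=\pm1$. Every component of $\{\varepsilon f>0\}$ contains a point at which $\varepsilon B>0$.
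\end{lem}

\begin{proof}
On a component of $\{f<0\}$, the function $f$ attains a negative minimum. This does not happen on the wall. So it gives an interior local minimum of $f$ on the sphere, where $\nabla f=0$ and $\Delta f\ge0$. At such a point \eqref{rad} gives
\[
2B\le-f^2+2(n-4)f<0.
\]

Now let $A$ be a component of $\{f>0\}$. Since $mv$ vanishes at both ends of $I$, we have $\int_Imf=0$. Hence $A\ne I$, and $f$ is not constant on $A$. At each end of $A$ either $f=0$ or $m=0$. Multiply the second equation of \eqref{ode} by $mf$ and integrate over $A$. The first equation gives $\int_Amvff_\theta=\frac{n-2}2\int_Amf^3$, and we obtain
\[
2\int_AmBf=\int_Am\Big(f_\theta^2+\frac{n-4}2f^3+2(n-4)f^2\Big)>0.
\]
So $B>0$ somewhere in $A$.
\end{proof}

\begin{lem}\label{uc}
If $v=f=f_\theta=B=0$ at some $\theta_*\in I$, then $v\equiv f\equiv0$.
\end{lem}

\begin{proof}
Write $vf_\theta-f^2=(v)f_\theta-(f)f$, and regard the factors in parentheses as given bounded coefficients. Then \eqref{ode} is a linear homogeneous first-order system for $(v,f,f_\theta,B)$, with continuous coefficients wherever $m>0$. This settles the case $0<\theta_*<L$.

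Let $\theta_*=0$, and put $Z=|v|+|f|+|f_\theta|+|B|$. Near $0$ the function $m$ is increasing. Integrating the equations for $mv$ and $mf_\theta$ from $0$ and dividing by $m(\theta)$, we get $|v|+|f_\theta|\le C\int_0^\theta Z$. The same bound holds for $|f|+|B|$. By Gronwall's inequality $Z=0$ near $0$, and the first case applies. The case $\theta_*=L$ is the same.
\end{proof}

Suppose that $u\not\equiv0$. Then $f\not\equiv0$, by the first equation of \eqref{ode}. Since $\int_Imf=0$, the function $f$ is positive somewhere. By Lemma \ref{signs} there is an interval on which $f>0$ and $B>0$. On this interval $mv$ is strictly decreasing, so it contains a point $q_0\in(0,\ell)$ with $v(q_0)\ne0$.

Assume first that $v(q_0)>0$. For $\varepsilon=\pm1$, call $q\in(0,\ell)$ an \emph{$\varepsilon$-point} if $\varepsilon f$, $\varepsilon v$ and $\varepsilon B$ are all positive at $q$. Thus $q_0$ is a $(+1)$-point.

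\medskip
\noindent\emph{Claim}: to the left of every $\varepsilon$-point there is a $(-\varepsilon)$-point.

\medskip
\noindent\emph{Proof of Claim}: Let $q$ be an $\varepsilon$-point, and let $a$ be the largest zero of $v$ in $[0,q)$. On $[a,q]$ we have $\varepsilon B_\theta=-\kappa\varepsilon v\le0$. Hence
\begin{equation}\label{Bpos}
\varepsilon B>0\qquad\text{on }[a,q].
\end{equation}
The function $\varepsilon mv$ is zero at $a$ and positive at $q$. By the first equation of \eqref{ode}, $\varepsilon f(\theta_1)<0$ for some $\theta_1\in(a,q)$. The component of $\{\varepsilon f<0\}$ containing $\theta_1$ lies to the left of $q$. By Lemma \ref{signs} it contains a point $q'$ with $\varepsilon B(q')<0$, and \eqref{Bpos} forces $q'<a$. On $[q',\theta_1]$ we have $\varepsilon f<0$, so $\varepsilon mv$ is strictly increasing there. It vanishes at $a$, so it is negative at $q'$. In particular $q'>0$ and $\varepsilon v(q')<0$. Thus $q'$ is a $(-\varepsilon)$-point, and the claim is proved.

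\medskip

The claim gives a sequence $q_0>q_1>q_2>\cdots$ along which $f$, $v$ and $B$ alternate in sign. All three vanish at $\theta_*=\lim q_j$. Zeros of $f$ accumulate at $\theta_*$, so $f_\theta(\theta_*)=0$ too. Lemma \ref{uc} gives $u\equiv0$, a contradiction.

If $v(q_0)<0$, replace $\theta$ by $\ell-\theta$ and $v$ by $-v$. This preserves the form of \eqref{ode} and the conclusion of Lemma \ref{signs}, and $v$ still vanishes at the left end of $I$. The claim then produces, in the original variable, an increasing sequence with the same properties, and we reach the same contradiction. Hence $u\equiv0$, and Theorem \ref{thm4} is proved. \qed

\subsection{Proof of Theorem \ref{thm1}, Theorem \ref{thm2}, Theorem \ref{thm3} and Corollary \ref{cor1}}

Since $|d|=1$, we have $\partial_id\cdot d=0$. The director equation in \eqref{EL} therefore gives
\[
\partial_j(\partial_id\cdot\partial_jd)=\partial_id\cdot\Delta d+\tfrac12\partial_i|\nabla d|^2=\partial_id\cdot(u\cdot\nabla d)+\tfrac12\partial_i|\nabla d|^2.
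\]
So $u$ solves \eqref{drag} with
\begin{equation}\label{K}
K=\nabla d\odot\nabla d,\qquad P=p+\tfrac12|\nabla d|^2.
\end{equation}
The matrix $K$ is symmetric and nonnegative. Also $Kx=0$, because $d$ is homogeneous of degree $0$. Theorem \ref{thm4} applies, and gives
\[
|u\cdot\nabla d|^2=\langle Ku,u\rangle=0.
\]
If $u\equiv0$, the director equation says that $d$ is harmonic. Otherwise the domain is $\R^3\setminus\{0\}$ and $u$ is given by \eqref{Landau}. Then $v$ is a nonzero multiple of $e_\theta$ for $0<\theta<\pi$, so $u\cdot\nabla d=0$ means that $\partial_\theta d=0$. Thus $d$ equals its value at the north pole along every meridian, and $d$ is constant. This proves Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}.

For \eqref{OF}, the chain rule gives $\partial_iW=W_d\cdot\partial_id+W_Z:\nabla\partial_id$. Hence the $i$-th component of $\dive\big((\nabla d)^TW_Z\big)$ is
\[
\partial_id\cdot(\dive W_Z-W_d)+\partial_iW=\partial_id\cdot(u\cdot\nabla d)+\partial_iW.
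\]
So \eqref{drag} holds with the same $K$ and with $P=p+W(d,\nabla d)$, which is homogeneous of degree $-2$. The rest of the argument is unchanged. This proves Corollary \ref{cor1}. \qed

\subsection{Proof of Theorem \ref{thm5}}

\emph{Proof of (i).} Let $t$ and $D$ be as before, and set
\[
U:=(v\cdot e_\theta)\sin\theta,\qquad V:=U/D,\qquad\Gamma:=(v\cdot e_\phi)\sin\theta=(e_3\times x)\cdot u.
\]
Again $f=U'$. Let $\langle\cdot\rangle_\phi$ denote the average in $\phi$, and define
\[
J:=D\,\langle d_t\cdot d_\phi\rangle_\phi,\qquad M:=\langle|d_\phi|^2\rangle_\phi\ge0.
\]
By smoothness, $|U|+|\Gamma|+|J|+M\le CD$, and $D\Gamma'\to0$ as $t\to\pm1$.

On the unit sphere, $u\cdot\nabla d=-Ud_t+D^{-1}\Gamma d_\phi$ and $\Delta d=(Dd_t)_t+D^{-1}d_{\phi\phi}$. Take the scalar product of the director equation with $d_\phi$ and average in $\phi$. This gives
\begin{equation}\label{J}
J'=\langle(u\cdot\nabla d)\cdot d_\phi\rangle_\phi=\frac{M\Gamma-UJ}{D}.
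\end{equation}
Next take the scalar product of \eqref{drag} with $e_3\times x$, where $K$ and $P$ are given by \eqref{K}, and average in $\phi$. This gives
\begin{equation}\label{Gamma}
D\Gamma''+U\Gamma'=\langle(u\cdot\nabla d)\cdot d_\phi\rangle_\phi=J'.
\end{equation}
Let $\mu:=\exp\int_{-1}^tV$. It is bounded above and below by positive constants.

If $\partial_\theta d\cdot\partial_\phi d\equiv0$, then $J\equiv0$, and \eqref{Gamma} says that $(\mu\Gamma')'=0$. So $\Gamma$ is monotone. Since $\Gamma(\pm1)=0$, it vanishes identically.

Now suppose that $f\ge-2$. Put
\[
\Lambda:=\Gamma/D,\qquad\Xi:=D\Gamma'+(2t+U)\Gamma-J.
\]
Then $\Lambda$ is bounded and $\Xi(\pm1)=J(\pm1)=0$. By \eqref{J}, \eqref{Gamma} and the definition of $\Xi$,
\begin{equation}\label{coop}
\Xi'=(f+2)D\Lambda,\qquad(\mu J)'=\mu M\Lambda,\qquad(\mu\Lambda)'=\frac{\mu\,(\Xi+J)}{D^2}.
\end{equation}
Let $S(t):=\sup_{(-1,t]}|\Lambda|$. The first two equations give $|\Xi|+|J|\le C(1+t)^2S(t)$. By the third, for every $t_1<1$ we have $|(\mu\Lambda)'|\le C(t_1)S(t)$ on $(-1,t_1]$. In particular $\Lambda$ has a limit $\Lambda_0$ at $t=-1$. If $\Lambda_0=0$, Gronwall's inequality gives $\Lambda\equiv0$.

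Suppose that $\Lambda_0\neq0$. The system \eqref{coop} is linear in $(\Xi,J,\Lambda)$, so we may assume that $\Lambda_0>0$. As long as $\Lambda$ stays positive, \eqref{coop} shows that $\Xi\ge0$ and $J\ge0$, and hence that $\mu\Lambda$ is nondecreasing. Therefore $\Lambda>0$ on $(-1,1)$. Since $f+2\ge0$ and $\int_{-1}^1(f+2)\,dt=4$, we get
\[
\Xi(1)=\int_{-1}^1(f+2)D\Lambda\,dt>0,
\]
a contradiction. So $\Gamma\equiv0$.

\medskip
\noindent\emph{Proof of (ii).} This is an energy identity, of the kind used for $n=4$ in \cite{Sverak,BW}. We use \eqref{tan}--\eqref{div} with $K$ given by \eqref{K}. The field $\nabla_vv-\frac12\nabla|v|^2$ is orthogonal to $v$. Testing \eqref{tan} with $v$ and using \eqref{div}, we get
\[
\int_{\bS^{n-1}}\big(|\mathrm dv|^2+\langle Kv,v\rangle\big)=-(n-2)\int_{\bS^{n-1}}Bf.
\]
Testing \eqref{rad} with $f$, we get
\[
2\int_{\bS^{n-1}}Bf=\int_{\bS^{n-1}}\Big(|\nabla f|^2+\frac{n-4}2f^2(f+4)\Big).
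\]
If $f\ge-4$, the two identities force $\mathrm dv=0$ and $\nabla f=0$. By \eqref{div}, $f$ has mean zero, so $f=0$ and $\dive v=0$. Thus $v$ is a harmonic one-form on $\bS^{n-1}$, and $v=0$. \qed

\end{document}
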